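\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\width}{width}

\title{Width by Parts: The Cohomological Width of Tori\\ in Higher Degree and Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every continuous map from the $n$-torus to a $q$-dimensional space is shown to have a fiber to which the degree-$k$ real cohomology restricts with rank at least $\binom{n-q}{k}$, once $n$ is large in terms of $k$ and $q$. This value is attained. It solves Gromov's problem on the cohomological width of tori in each fixed degree and codimension. The proof uses the generalized Mayer--Vietoris principle, with local primitives chosen so that the secondary classes on overlaps vanish. A weaker bound, valid for all $n$, is applied to find the growth exponent of the total width up to a factor that tends to one as $q$ grows.
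\end{abstract}

\section{Introduction}

\subsection{Fibers and cohomological width}

A map to a low-dimensional space cuts its domain into parts, and a waist inequality says that one of the parts is large. Gromov \cite{Gromov09,Gromov10} proposed measuring a part by the amount of ambient cohomology that survives on it. For the torus $\T^n$ this gives the \textbf{cohomological width}
\[
\width_k(n,q)=\min_{f:\T^n\to\R^q}\ \max_{y\in\R^q}\ \rank\big(H^k(\T^n)\to \check H^k(f^{-1}(y))\big),
\]
where $f$ is continuous and $\check H$ is \v Cech cohomology. Coefficients are real; integer or rational coefficients give the same ranks.

The nonempty fibers of $(\theta_1,\dots,\theta_n)\mapsto(\cos\theta_1,\dots,\cos\theta_q)$ are finite unions of parallel $(n-q)$-tori. Hence
\begin{equation}\label{upper}
\width_k(n,q)\le\binom{n-q}{k}.
\end{equation}
A lower bound is a local-to-global statement: if too many classes vanish on every fiber, then the top class of the torus should vanish. The difficulty is that different classes vanish on different fibers, and that there is no bound on the number of parts.

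\subsection{Related and supporting work}

Using an isoperimetric inequality in the exterior algebra, Gromov \cite{Gromov10} proved that for $k<n/2$,
\begin{equation}\label{gromov}
\width_k(n,1)\ge\Big(1-\frac{2k}{n}\Big)\binom nk .
\end{equation}
The proof uses that a point separates the line, and he raised the problem of finding such inequalities for $q\ge2$. There his Lusternik--Schnirelmann argument \cite{Gromov09,Gromov10} gives a fiber of total rank at least $2^{\lfloor n/(q+1)\rfloor}$, and of rank at least $\binom{\lfloor n/(q+1)\rfloor}{k}$ in degree $k$. For large $n$ this misses (\ref{upper}) by a factor of about $(q+1)^k$. Alagalingam \cite{Alagalingam} developed a filling argument that gives $\width_1(n,q)=n-q$, and obtained related lowest-degree bounds for essential manifolds and for certain products of odd spheres. We know of no improvement on Gromov's bound when $k\ge2$ and $q\ge2$.

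Our method starts from the work of Yoon and Ghrist \cite{YG}, who compute persistent homology from a cover pulled back by a scalar field. They show that the homology of the parts, with its induced maps, is not enough. A cycle on an overlap may bound in two ways, and the difference of the bounding chains is a further class. They control these classes by choosing the bounding chains inductively and consistently. We do the same with primitives of differential forms, over a nerve of dimension $q$, and we make the choices so that all further classes vanish.

Three other ideas are borrowed. Restricting to a generic subspace, and differentiating with respect to that subspace, come from the circle of Green's hyperplane restriction theorem \cite{Green}. In particular, Lemma \ref{structure}(a) is a statement of the kind known for exterior algebras \cite{AHH,Gasharov}. Choosing fresh independent data on each simplex of a complex is a device from the hypergraph Hall theorem of Aharoni and Haxell \cite{AH}. Finally, the form of our answer is suggested by a theorem of Erd\H os \cite{Erdos}: for large $n$, a family of $k$-subsets of an $n$-set without $q+1$ disjoint members omits at least $\binom{n-q}{k}$ of the $k$-subsets.

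\subsection{Problem statement and contributions}

The problem we solve is this.

\smallskip
\textit{For a fixed degree $k$ and codimension $q$, determine $\width_k(n,q)$ as $n$ grows.}
\smallskip

\begin{Theorem}\label{main}
For all $k,q\ge1$ there is $n_0(k,q)\le 2^{O(kq)}$ such that
\[
\width_k(n,q)=\binom{n-q}{k}\qquad\text{for all } n\ge n_0(k,q).
\]
\end{Theorem}

For $k\ge2$ this sharpens (\ref{gromov}) even when $q=1$. Some lower limit on $n$ is necessary, as the next theorem shows.

\begin{Theorem}\label{second}
Let $k,q\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $n<(q+1)k$, then $\width_k(n,q)=0$. Otherwise $\width_k(n,q)\ge\binom{n-qk}{k}$.
\item There is a constant $c_q$ such that, for $n\ge c_qk^3$,
\[
\width_k(n,q)\ge\binom{n-q-1}{k}\ge\Big(1-\frac{(q+1)k}{n}\Big)\binom nk .
\]
\end{enumerate}
\end{Theorem}

The lower bounds hold for every target of covering dimension at most $q$, and for every closed manifold that has $n$ odd classes with nonzero product (Theorem \ref{general}). We do not treat coefficients of positive characteristic. Nor do we prove the analogue of (\ref{gromov}) for $k$ proportional to $n$; in that range we have only Theorem \ref{second}(a).

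Notation and the Mayer--Vietoris principle are set up in \S\ref{background}. In \S\ref{restriction} we simplify all the local kernels at once by a generic restriction. In \S\ref{gluing} we construct consistent primitives and prove both theorems. Applications follow in \S\ref{applications}, and two algebraic lemmas are proved in the appendices.

\section{Background}\label{background}

We fix integers $k,q\ge1$. Differential forms are graded by parity only.

\subsection{Ranks and covers}\label{setting}

Let $X$ be a closed smooth manifold. Let $v_1,\dots,v_n$ be closed forms of odd degrees, not necessarily equal, whose product is not exact. Write $V$ for their span and $E=V^*$. Odd forms anticommute, so there is an algebra homomorphism $\Lambda V\to\Omega(X)$ with values in closed forms. For $X=\T^n$ we take $v_i=d\theta_i$, and then $\Lambda^kV=H^k(\T^n)$.

For a closed set $Z\subset X$, let $r_k(Z)$ be the rank of $\Lambda^kV\to\check H^\bullet(Z)$. For an open set $O\subset X$, let
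\[
M(O)\subset\Lambda^kE
\]
be the annihilator of the space of those $a\in\Lambda^kV$ that are exact on $O$. For the torus, $M(O)$ is the image of $H_k(O)$ in $H_k(\T^n)$.

Let $f:X\to Y$ be continuous, where $Y$ is metrizable of covering dimension at most $q$. Replacing $Y$ by $f(X)$, we assume that $Y$ is a compact metric space and that $f$ is onto. The \textbf{multiplicity} of a cover is the largest number of its members with a common point. We use the standard characterizations of dimension \cite{Engelking}: every finite open cover of $Y$ has a closed shrinking of multiplicity at most $q+1$, and a finite open refinement that is a union of $q+1$ families of pairwise disjoint sets.

\begin{Lemma}\label{cover}
If $r_k(f^{-1}(y))<R$ for all $y\in Y$, then $Y$ has a finite open cover $\{U_\lambda\}$ such that $\dim M(f^{-1}U_\lambda)<R$ for all $\lambda$.
\end{Lemma}

\begin{proof}
The \v Cech cohomology of a closed subset of $X$ is the direct limit of the cohomology of its open neighborhoods. Since $\Lambda^kV$ is finite-dimensional, each fiber $f^{-1}(y)$ has an open neighborhood $O$ with $\dim M(O)=r_k(f^{-1}(y))$. The set $U=Y\setminus f(X\setminus O)$ is an open neighborhood of $y$ with $f^{-1}U\subset O$. Finitely many such sets cover $Y$.
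\end{proof}

\subsection{Contractions}

For $g\in V$, let $D_g$ be the odd derivation of $\Lambda E$ with $D_ge=g(e)$ for $e\in E$. Put $D_{g_1\wedge\dots\wedge g_j}=D_{g_1}\cdots D_{g_j}$, and extend linearly to define $D_a$ for all $a\in\Lambda V$. If $Q\subset E$ is a subspace, the action of $D_a$ on $\Lambda Q$ depends only on the restriction of $a$ to $Q$.

Let $E_0\subset E$ be a subspace of dimension $N$. Put $V_0=E_0^*=V/E_0^\perp$, and fix a generator $\vol$ of $\Lambda^NV_0$. For $b\in\Lambda E_0$, define the contraction $\iota_b$ of $\Lambda V_0$ in the same way as $D_a$. For $g\in V_0$ and $e\in E_0$, the anticommutator of $g\wedge$ and $\iota_e$ is $g(e)$, and $g\wedge\vol=0$. It follows that
\begin{equation}\label{contraction}
g\wedge\iota_b\vol=\iota_{D_gb}\vol .
\end{equation}

\subsection{The generalized Mayer--Vietoris principle}

For an open set $O\subset X$, let $\Ob(O)$ be the quotient of $\Omega(O)$ by the ideal generated by the forms in $E_0^\perp\subset V$. These forms are closed, so $d$ descends to $\Ob(O)$. There is an algebra homomorphism $\Lambda V_0\to\Ob(O)$ with values in closed elements. On a torus, passing to $\Ob$ restricts forms to the leaves of the linear foliation with direction $E_0$.

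Given a finite ordered open cover $\{X_i\}$ of $X$ and a simplex $\sigma=\{i_0<\dots<i_j\}$ of its nerve, write $X_\sigma=\bigcap_{i\in\sigma}X_i$. Put $X_\emptyset=X$.

\begin{Lemma}\label{MV}
\begin{enumerate}[label=(\alph*)]
\item The element $\vol$ is not exact in $\Ob(X)$.
\item If $a\in\Lambda^kV_0$ annihilates $M(O)\cap\Lambda^kE_0$, then $a$ is exact in $\Ob(O)$.
\item There is no family $c_\sigma\in\Ob(X_\sigma)$ with $c_\emptyset=\vol$ that satisfies
\begin{equation}\label{staircase}
dc_\sigma=\sum_{l=0}^j(-1)^l\,c_{\sigma\setminus\{i_l\}}\big|_{X_\sigma}
\end{equation}
for every nonempty simplex $\sigma$ of the nerve.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $G$ be the product of a basis of $E_0^\perp$. Multiplication by $G$ kills the ideal, so it defines a map $\Ob(X)\to\Omega(X)$ that commutes with $d$ up to sign. This map sends $\vol$ to a nonzero multiple of $v_1\cdots v_n$.

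(b) Regard $a$ as a functional on $\Lambda^kE_0$. It extends to a functional on $\Lambda^kE$ that vanishes on $M(O)$. The extension is an element of $\Lambda^kV$ that lifts $a$ and is exact on $O$.

(c) Let $C^j=\bigoplus_{\dim\sigma=j}\Ob(X_\sigma)$, with the \v Cech differential $\delta$. The sequence $0\to\Ob(X)\to C^0\to C^1\to\cdots$ is exact. Indeed, the usual contracting homotopy \cite[\S8]{BT} multiplies by a partition of unity and extends by zero, and this preserves the ideal.

A family as in (c) gives cochains $c^j\in C^j$ with $dc^0=\vol$ and $dc^j=\delta c^{j-1}$, and $c^j=0$ for large $j$. Suppose $j\ge1$ and all cochains above $c^j$ vanish. Then $\delta c^j=0$, so $c^j=\delta b$. Replacing $c^j$ by $0$ and $c^{j-1}$ by $c^{j-1}-db$ preserves the equations. Repeating this, we reach $\delta c^0=0$. Then $c^0$ is a global primitive of $\vol$, contrary to (a).
\end{proof}

\section{Generic restriction of the local data}\label{restriction}

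Let $M\subset\Lambda^kE$ be a subspace and let $k\le N\le n$. Call an $N$-dimensional subspace $E_0\subset E$ \textbf{generic} for $M$ if it minimizes the dimension of
\[
M_0=M\cap\Lambda^kE_0 .
\]
The generic subspaces form a nonempty Zariski open subset of the Grassmannian. So one $E_0$ is generic for any finite collection of subspaces $M$, however large. Write $M_0^{(j)}\subset\Lambda^{k-j}E_0$ for the span of all $D_az$ with $a\in\Lambda^jV_0$ and $z\in M_0$.

\begin{Lemma}\label{deformation}
If $E_0$ is generic for $M$, then
\[
\dim M\ \ge\ \sum_{j=0}^k\binom{n-N}{j}\dim M_0^{(j)} .
\]
\end{Lemma}

The proof differentiates $M_0$ as $E_0$ moves, and is given in Appendix \ref{A:deformation}.

\begin{Lemma}\label{structure}
Let $E_0$ be generic for $M$.
\begin{enumerate}[label=(\alph*)]
\item If $\dim M<\binom{n-N+k}{k}$, then $M_0=0$.
\item Let $1\le c\le N-k$ and $n\ge2kN^2$. If $\dim M<\binom{n-c}{k}$, then $M_0$ is a proper subspace of $\Lambda^kE'$ for some subspace $E'\subset E_0$ of codimension $c$.
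\end{enumerate}
\end{Lemma}

\begin{proof}
Put $n'=n-N$.

(a) Suppose $0\ne z\in M_0$. Choose a basis $e_1,\dots,e_N$ of $E_0$ in which $z$ has a nonzero coefficient on $e_1\wedge\dots\wedge e_k$. Contract $z$ by $j$ of the first $k$ dual basis vectors. The $\binom kj$ results have independent projections to $\Lambda^{k-j}\langle e_1,\dots,e_k\rangle$. By Lemma \ref{deformation}, $\dim M\ge\sum_j\binom{n'}{j}\binom kj=\binom{n'+k}{k}$, a contradiction.

(b) Put $S=M_0^{(k-1)}\subset E_0$. If $g$ vanishes on $S$ and $z\in M_0$, then every $(k-1)$-fold contraction of $D_gz$ is zero, so $D_gz=0$. Hence $M_0\subset\Lambda^kS$. We compare Lemma \ref{deformation} with
\begin{equation}\label{vandermonde}
\binom{n-c}{k}=\sum_{i=0}^k\binom{N-c}{i}\binom{n'}{k-i}.
\end{equation}
Since $N\ge2$, we have $n'-k\ge kN^2$. Thus $\binom{n'}{l-1}\le N^{-2}\binom{n'}{l}$ for $1\le l\le k$. The terms of (\ref{vandermonde}) with $i\ge2$ therefore add up to at most
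\[
\binom{n'}{k-1}\sum_{i\ge2}\frac{N^{2-i}}{i!}\le\binom{n'}{k-1}.
\]
If $\dim S>N-c$, the terms $j=k$ and $j=k-1$ of Lemma \ref{deformation} give
\[
\dim M\ge\binom{n'}{k}+(N-c+1)\binom{n'}{k-1}\ge\binom{n-c}{k},
\]
a contradiction. So $S$ lies in a subspace $E'\subset E_0$ of dimension $N-c\ge k$. If $M_0=\Lambda^kE'$, then $M_0^{(j)}=\Lambda^{k-j}E'$ for all $j$, and Lemma \ref{deformation} and (\ref{vandermonde}) give the same contradiction.
\end{proof}

Part (a) makes all the local kernels equal. The classical cup product argument then applies.

\begin{Proposition}\label{easy}
If $n\ge(q+1)k$, then $r_k(f^{-1}(y))\ge\binom{n-qk}{k}$ for some $y\in Y$.
\end{Proposition}

\begin{proof}
Suppose not, and take the cover $\{U_\lambda\}$ of Lemma \ref{cover}. Let $E_0$ have dimension $N=(q+1)k$ and be generic for all $M(f^{-1}U_\lambda)$. By Lemmas \ref{structure}(a) and \ref{MV}(b), every element of $\Lambda^kV_0$ is exact in every $\Ob(f^{-1}U_\lambda)$.

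Refine the cover to $q+1$ families of pairwise disjoint open sets, and let $X_0,\dots,X_q$ be the preimages of their unions. Write $\vol=a_0\cdots a_q$ with $a_i\in\Lambda^kV_0$. Then $a_i=dx_i$ in $\Ob(X_i)$. Choose smooth functions $\chi_i$, compactly supported in $X_i$, such that the interiors of the sets $\{\chi_i=1\}$ cover $X$. The product $\prod_i(a_i-d(\chi_ix_i))$ vanishes locally, and hence in $\Ob(X)$ by a partition of unity. It differs from $\vol$ by an exact element, contrary to Lemma \ref{MV}(a).
\end{proof}

\section{Consistent primitives over the nerve}\label{gluing}

At the sharp threshold only Lemma \ref{structure}(b) is available, and the kernels still vary from part to part. The task is to build the family forbidden by Lemma \ref{MV}(c) in spite of this. Put
\begin{equation}\label{constants}
\Delta=2^{q+2}(q+1)^2k,\qquad N_1=2\Delta+1,\qquad N_2=N_1+(q+1)\binom{\Delta}{k-1}.
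\end{equation}
For a subspace $W\subset V_0$, we write $W^\perp$ for its annihilator in $E_0$.

\begin{Proposition}\label{glue}
Let $\{U_\lambda\}$ be a finite open cover of $Y$. Suppose that for each $\lambda$ there is a subspace $W_\lambda\subset V_0$ such that every element of $W_\lambda\wedge\Lambda^{k-1}V_0$ is exact in $\Ob(f^{-1}U_\lambda)$. Then neither of the following can hold.
\begin{enumerate}[label=(\Roman*)]
\item $N\ge N_1$, and $\dim W_\lambda=q+1$ for all $\lambda$.
\item $N\ge N_2$, and for all $\lambda$ we have $\dim W_\lambda=q$ and there is $a_\lambda\in\Lambda^kV_0$ that is exact in $\Ob(f^{-1}U_\lambda)$ and has nonzero restriction to $W_\lambda^\perp$.
\end{enumerate}
\end{Proposition}

In \S\ref{hidden} we show what can go wrong on an overlap. Then, assuming (I) or (II), we choose local primitives in \S\ref{choices}, organize them into chain complexes in \S\ref{complexes}, and solve (\ref{staircase}) in \S\ref{construction}. The theorems are deduced in \S\ref{conclusion}.

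\subsection{The secondary class on an overlap}\label{hidden}

Take $X=\T^n$, $E_0=E$, $k=2$ and $q=1$. Suppose that $d\theta_1\wedge d\theta_2=dx_0$ on $X_0$ and $d\theta_1\wedge d\theta_3=dx_1$ on $X_1$. With $\beta=d\theta_4\wedge\dots\wedge d\theta_n$, the forms $c_0=x_0\wedge d\theta_3\wedge\beta$ and $c_1=-x_1\wedge d\theta_2\wedge\beta$ are local primitives of the volume form. On the overlap,
\[
c_1-c_0=\zeta\wedge\beta,\qquad\text{where } \zeta=-x_1\wedge d\theta_2-x_0\wedge d\theta_3\ \text{ is closed}.
\]
The class of $\zeta$ is the counterpart of the connecting class in \cite{YG}. It is not determined by the kernels of the restriction maps.

\begin{Example}
Let $X_0$ and $X_1$ be the preimages of two arcs that cover the first circle, and let $\vartheta_0,\vartheta_1$ be branches of $\theta_1$ on them. With $x_0=\vartheta_0\,d\theta_2$ and $x_1=\vartheta_1\,d\theta_3$ we get $\zeta=(\vartheta_1-\vartheta_0)\,d\theta_2\wedge d\theta_3$, and $\zeta\wedge\beta$ is not exact. So the form $a_\lambda$ cannot be omitted from (II).
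\end{Example}

\begin{Example}
For general $X_0$ and $X_1$, suppose that one more form $a$ is exact on the overlap. If $a=d\theta_4\wedge d\theta_5$, then $a$ divides $\beta$, and $\zeta\wedge\beta$ is exact whatever $\zeta$ is. If $a=d\theta_2\wedge d\theta_4$, this argument fails, because $d\theta_2$ has been used up in $x_0$. The auxiliary covectors $d\theta_2$ and $d\theta_3$ must therefore be chosen with the neighboring parts in view.
\end{Example}

\subsection{Choice of local primitives}\label{choices}

\subsubsection*{Step 1. Limit the number of neighboring kernels}

Let $\{C_\lambda\}$ be a closed shrinking of $\{U_\lambda\}$ of multiplicity at most $q+1$. By compactness there is $\varepsilon>0$ such that every set of diameter at most $3\varepsilon$ meets at most $q+1$ of the $C_\lambda$, and every set of diameter at most $\varepsilon$ that meets $C_\lambda$ lies in $U_\lambda$.

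Choose a finite cover $\{O_i\}$ of $Y$, of multiplicity at most $q+1$, by nonempty open sets of diameter at most $\varepsilon$. Put $X_i=f^{-1}O_i$. From now on, simplices belong to the nerve of $\{X_i\}$, which has dimension at most $q$. Give each vertex $i$ a \textbf{label} $\lambda(i)$ such that $O_i$ meets $C_{\lambda(i)}$. Then $O_i\subset U_{\lambda(i)}$. For a nonempty simplex $\sigma$, put
\[
\cL(\sigma)=\{\lambda(i):\ \sigma\cup\{i\}\text{ is a simplex}\}.
\]
The sets $O_i$ that occur here have a union of diameter at most $3\varepsilon$, so $|\cL(\sigma)|\le q+1$. The set $\cL(\sigma)$ contains the labels of all vertices of all simplices containing $\sigma$.

\subsubsection*{Step 2. Normalize the data of each label}

For each distinct subspace $W$ among the $W_\lambda$, choose a complement $F(W)$ of $W^\perp$ in $E_0$, and put $F_\lambda=F(W_\lambda)$. In case (II) we also require that, for $W\ne W'$, the pairing of $W+W'$ with $F(W)+F(W')$ has rank at least $q+1$. Each requirement is a nonempty Zariski open condition on a product of Grassmannians, so all can be met together.

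In case (II), replace $a_\lambda$ by its pullback under the projection $E_0\to W_\lambda^\perp$ along $F_\lambda$. This changes $a_\lambda$ by an element of $W_\lambda\wedge\Lambda^{k-1}V_0$, so it is still exact, and now
\begin{equation}\label{normalized}
\iota_ea_\lambda=0\quad\text{for } e\in F_\lambda .
\end{equation}
Choose a $k$-dimensional subspace $P_\lambda\subset W_\lambda^\perp$ on which $a_\lambda$ is nonzero, and $u_\lambda\in\Lambda^kP_\lambda$ with $D_{a_\lambda}u_\lambda=1$. In case (I), put $P_\lambda=0$.

For a nonempty simplex $\sigma$, let $F_\sigma=\sum_{i\in\sigma}F_{\lambda(i)}$. Call $\sigma$ \textbf{exceptional} if we are in case (II), $\dim\sigma=q$, and the spaces $W_{\lambda(i)}$, $i\in\sigma$, are all equal. Otherwise call $\sigma$ \textbf{ordinary}. For an ordinary $\sigma$ of dimension $j$, the choice of the complements allows us to pick
\[
w_{\sigma,0},\dots,w_{\sigma,j}\in\bigcup_{i\in\sigma}W_{\lambda(i)}
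\]
whose restrictions to $F_\sigma$ are linearly independent.

\subsubsection*{Step 3. Choose the auxiliary covectors}

An ordinary simplex $\sigma$ of dimension $j$ owns the \textbf{blocks} $B=(\sigma,p,l)$, where $0\le p\le j$ and $0\le l\le q$. Put $w_B=w_{\sigma,p}$. Each block receives $k-1$ pairs $(e,g)\in E_0\times V_0$. We choose the pairs one at a time, treating the simplices in order of increasing dimension.

Suppose that the next pair belongs to $\sigma$. Call a pair \emph{earlier} if it has already been chosen and belongs to $\sigma$ or to a face of $\sigma$. Let $S$ be the span of the earlier vectors and of all $F_\lambda$ and $P_\lambda$ with $\lambda\in\cL(\sigma)$. Choose $e\notin S$ such that
\begin{enumerate}[label=(\roman*)]
\item $e$ is annihilated by the earlier covectors, and by $W_\lambda$ for all $\lambda\in\cL(\sigma)$;
\item in case (II), $\iota_ea_\lambda$ restricts to zero on $S$ for all $\lambda\in\cL(\sigma)$.
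\end{enumerate}
Then choose $g$ with $g(e)=1$ and $g|_S=0$.

Such an $e$ exists. There are at most $(2^{q+1}-1)(q+1)^2(k-1)$ earlier pairs, and the spaces $F_\lambda$ and $P_\lambda$ contribute at most $(q+1)(q+1+k)$ dimensions. So $\dim S\le\Delta$. Condition (i) consists of at most $\Delta$ linear equations, and (ii) of at most $(q+1)\binom{\Delta}{k-1}$. By (\ref{constants}), the solution space has dimension greater than $\Delta$.

\subsubsection*{Step 4. Choose the primitives}

For a block $B$ of $\sigma$ with pairs $(e_1,g_1),\dots,(e_{k-1},g_{k-1})$, put
\[
\gamma_B=g_1\wedge\dots\wedge g_{k-1},\qquad e_B=e_{k-1}\wedge\dots\wedge e_1 ,
\]
so that $D_{\gamma_B}e_B=1$. When $k=1$, both products equal $1$. By the hypothesis of Proposition \ref{glue}, there is $x_B\in\Ob(X_\sigma)$, of the parity of $k-1$, with
\[
dx_B=w_B\wedge\gamma_B .
\]

Call a set $\cB$ of blocks \textbf{admissible} for a simplex $\sigma$ if the owners of its blocks are faces of $\sigma$, possibly $\sigma$ itself, and are totally ordered by inclusion.

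\begin{Lemma}\label{orthogonal}
Let $\cB$ be admissible for $\sigma$, let $(e_s,g_s)$ be all the pairs in its blocks, and let $\lambda$ be the label of a vertex of $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item We have $g_s(e_{s'})=\delta_{ss'}$. Each $g_s$ vanishes on $F_\sigma+P_\lambda$, and $W_\lambda$ annihilates each $e_s$.
\item Suppose that $\sigma$ is exceptional, and let $Q$ be the span of $F_\sigma$ and the $e_s$. On $P_\lambda+Q$, the form $a_\lambda$ agrees with a product of $k$ covectors that vanish on $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Of any two of these pairs, one is earlier than the other in the sense of Step 3. The labels of the vertices of $\sigma$ lie in $\cL(\rho)$ for every nonempty face $\rho$ of $\sigma$. These two facts give (a).

In (b) we have $F_\sigma=F_\lambda$. Evaluate $a_\lambda$ on $k$ vectors from $P_\lambda\cup F_\lambda\cup\{e_s\}$, at least one of which is in $F_\lambda\cup\{e_s\}$. If one lies in $F_\lambda$, the value is zero by (\ref{normalized}). Otherwise, let $e_s$ be the last chosen vector that occurs. If it occurs twice, the value is zero. If it occurs once, the other arguments lay in $S$ when $e_s$ was chosen, and the value is zero by (ii). Hence $a_\lambda$ descends to a nonzero $k$-form on $(P_\lambda+Q)/Q$. This space has dimension at most $k$, so the form is a product of $k$ covectors.
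\end{proof}

\subsection{Chain complexes of primitives}\label{complexes}

Introduce a commuting variable $y_B$ for each block, and put $y_\cB=\prod_{B\in\cB}y_B$. Let $L_j(\sigma)$ be the direct sum of the spaces $y_\cB\otimes\Lambda^jF_\sigma$, over all sets $\cB$ of $j$ blocks that are admissible for $\sigma$. Define
\[
\partial(y_\cB\otimes b)=\sum_{B\in\cB}y_{\cB\setminus\{B\}}\otimes D_{w_B}b .
\]
Contractions anticommute, so $\partial^2=0$. We have $L_0(\sigma)=\R\cdot1$, and $L(\rho)$ is a subcomplex of $L(\sigma)$ whenever $\rho\subset\sigma$.

\begin{Lemma}\label{filling}
Let $\sigma$ be ordinary of dimension $j$. Every cycle in $L_j(\sigma)$ that involves only blocks of proper faces of $\sigma$ is a boundary in $L(\sigma)$.
\end{Lemma}

This is a Koszul complex computation, carried out in Appendix \ref{A:filling}.

We now turn chains into forms. Let $A_\sigma=\Ob(X_\sigma)\otimes\Lambda E_0$ be the tensor product of supercommutative algebras, with vectors odd. The operators $d$ and $D_g$ extend to odd derivations of $A_\sigma$, each vanishing on the other factor. Define a linear map
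\[
\ev:A_\sigma\to\Ob(X_\sigma),\qquad \ev(\omega\otimes b)=\omega\wedge\iota_b\vol .
\]
It commutes with $d$ and with restriction, and $\ev(1)=\vol$. By (\ref{contraction}), $\ev(gZ)=\ev(D_gZ)$ for $g\in V_0$ and $Z\in A_\sigma$. Each $D_g$ anticommutes with multiplication by odd forms, so induction on the degree gives
\begin{equation}\label{transfer}
\ev(aZ)=\ev(D_aZ)\qquad\text{for } a\in\Lambda V_0,\ Z\in A_\sigma .
\end{equation}
We map $L(\sigma)$ to $A_\sigma$ by substituting the even element $x_B\otimes e_B$ for $y_B$, and we use the same symbol for a chain and its image.

\begin{Lemma}\label{evaluation}
Let $z\in L(\sigma)$.
\begin{enumerate}[label=(\alph*)]
\item We have $d\ev(z)=\ev(\partial z)$.
\item Let $\sigma$ be exceptional, and let $\lambda$ be the label of one of its vertices. Choose $x\in\Ob(X_\sigma)$, of the parity of $k-1$, with $dx=a_\lambda$, and put $t=x\otimes u_\lambda$. Then
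\[
d\ev(tz)=\ev(z)-\ev(t\,\partial z).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $z=y_\cB\, b$. Put $z_B=y_{\cB\setminus\{B\}}\,b$, so that $dz=\sum_{B\in\cB}(dy_B)z_B$. If $Z\in A_\sigma$ is killed by $D_g$ for every covector $g$ of $B$, then (\ref{transfer}) gives
\begin{equation}\label{block}
\ev\big((dy_B)Z\big)=\ev\big(D_{w_B}D_{\gamma_B}(e_BZ)\big)=\ev(D_{w_B}Z).
\end{equation}

(a) By Lemma \ref{orthogonal}(a), Equation (\ref{block}) applies to $Z=z_B$, and $D_{w_B}z_B=y_{\cB\setminus\{B\}}D_{w_B}b$. Now sum over $B$.

(b) The elements $t$ and $dy_B$ are odd, so
\[
d(tz)=a_\lambda u_\lambda z+\sum_{B\in\cB}(dy_B)\,t\,z_B .
\]
The element $z$ lies in $\Ob(X_\sigma)\otimes\Lambda Q$, with $Q$ as in Lemma \ref{orthogonal}(b). By that lemma, $D_{a_\lambda}(u_\lambda z)=(D_{a_\lambda}u_\lambda)z=z$. So the first term evaluates to $\ev(z)$, by (\ref{transfer}).

The covectors of $B$ vanish on $P_\lambda$, so (\ref{block}) applies to $Z=tz_B$. Since $\sigma$ is exceptional, $w_B$ lies in $W_\lambda$ and also vanishes on $P_\lambda$. Therefore $D_{w_B}(tz_B)=-t\,D_{w_B}z_B$, and the sum evaluates to $-\ev(t\,\partial z)$.
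\end{proof}

\subsection{Construction of the consistent family}\label{construction}

We construct chains $s_\sigma\in L_{j+1}(\sigma)$, for the ordinary simplices $\sigma=\{i_0<\dots<i_j\}$, such that
\begin{equation}\label{chains}
\partial s_\sigma=z_\sigma,\qquad\text{where } z_\sigma=\sum_{l=0}^j(-1)^ls_{\sigma\setminus\{i_l\}} .
\end{equation}
Along with them we construct the forms $c_\sigma$ for all simplices.

\subsubsection*{Base case}

Put $s_\emptyset=1$ and $c_\emptyset=\ev(1)=\vol$.

\subsubsection*{Inductive step}

Let $\sigma$ have dimension $j\ge0$, and assume that its proper faces have been treated. They have dimension less than $q$, so none is exceptional. Thus $z_\sigma\in L_j(\sigma)$ is defined, and it involves only blocks of proper faces. It is a cycle: this is clear for $j=0$, and for $j\ge1$ the terms of $\partial z_\sigma$ cancel in pairs by (\ref{chains}). The right side of (\ref{staircase}) equals $\ev(z_\sigma)$.

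\textbf{Case 1}: $\sigma$ is ordinary. Lemma \ref{filling} provides $s_\sigma$. Put $c_\sigma=\ev(s_\sigma)$. By Lemma \ref{evaluation}(a), $dc_\sigma=\ev(z_\sigma)$.

\textbf{Case 2}: $\sigma$ is exceptional. Put $c_\sigma=\ev(tz_\sigma)$. By Lemma \ref{evaluation}(b), $dc_\sigma=\ev(z_\sigma)$.

The resulting family satisfies (\ref{staircase}) on every simplex. This contradicts Lemma \ref{MV}(c) and proves Proposition \ref{glue}. \qed

\subsection{The width inequalities}\label{conclusion}

\begin{Theorem}\label{general}
In the setting of \S\ref{setting}, and with $N_1,N_2$ as in (\ref{constants}),
\[
\max_{y\in Y}r_k(f^{-1}(y))\ \ge\
\begin{cases}
\binom{n-qk}{k}&\text{if } n\ge(q+1)k,\\[3pt]
\binom{n-q-1}{k}&\text{if } n\ge2kN_1^2,\\[3pt]
\binom{n-q}{k}&\text{if } n\ge2kN_2^2.
\end{cases}
\]
\end{Theorem}

\begin{proof}
The first bound is Proposition \ref{easy}. For the second take $(c,N)=(q+1,N_1)$, and for the third take $(c,N)=(q,N_2)$. Suppose that every fiber has rank less than $\binom{n-c}{k}$. Take the cover of Lemma \ref{cover}, and an $N$-dimensional $E_0$ that is generic for all $M(f^{-1}U_\lambda)$. By Lemma \ref{structure}(b),
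\[
M(f^{-1}U_\lambda)\cap\Lambda^kE_0\ \subsetneq\ \Lambda^k(W_\lambda^\perp)
\]
for some $c$-dimensional subspace $W_\lambda\subset V_0$. The left side is annihilated by $W_\lambda\wedge\Lambda^{k-1}V_0$. It is also annihilated by some $a_\lambda$ with nonzero restriction to $W_\lambda^\perp$. All these forms are exact in $\Ob(f^{-1}U_\lambda)$, by Lemma \ref{MV}(b). This contradicts Proposition \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine (\ref{upper}) with the third bound, taking $n_0=2kN_2^2$. Since $\binom{\Delta}{k-1}\le(3\Delta/k)^k$, we have $n_0\le2^{O(kq)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The lower bounds on the width come from Theorem \ref{general}, with $c_q=18\cdot4^{q+2}(q+1)^4$. The last inequality in (b) holds because a random $k$-subset of an $n$-set meets a given $(q+1)$-subset with probability at most $(q+1)k/n$.

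The vanishing in (a) is a standard construction. Let $n<(q+1)k$. Triangulate $\T^n$, and map the barycentric subdivision simplicially to a $q$-simplex by sending the barycenter of each $i$-simplex to the vertex $\lfloor i/k\rfloor$. The preimage of the open star of a vertex deformation retracts to the preimage of that vertex, which has dimension less than $k$. Each fiber lies in one of these open sets, so its rank is zero in every degree $\ge k$.
\end{proof}

\section{Application: Covers and Total Width}\label{applications}

\subsection{The largest part of a cover}

A computation of homology by parts uses a cover of small multiplicity. On a high-dimensional torus, one part must carry nearly all of the low-degree homology.

\begin{Corollary}
Let $n\ge n_0(k,q)$. Every finite open cover of $\T^n$ of multiplicity at most $q+1$ has a member $O$ such that $H_j(O)\to H_j(\T^n)$ has rank at least $\binom{n-q}{j}$ for all $0\le j\le k$.
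\end{Corollary}

\begin{proof}
A partition of unity maps $\T^n$ to the nerve, and each fiber lies in a member of the cover. Theorem \ref{general} gives a member $O$ with the required rank in degree $k$. The image of $H^\bullet(\T^n)$ in $H^\bullet(O)$ is a graded quotient of an exterior algebra. Its dimension in degree $j$ therefore counts the $j$-element faces of a simplicial complex \cite{AHH}. By the Kruskal--Katona theorem, a complex with at least $\binom{n-q}{k}$ faces of size $k$ has at least $\binom{n-q}{j}$ faces of each size $j\le k$.
\end{proof}

\subsection{Growth of the total width}

Define $\width_\bullet(n,q)$ as $\width_k(n,q)$ was defined, using the rank in all degrees together. Let $\kappa_q>1$ be the root of $\kappa^{q+1}=\kappa^q+1$.

\begin{Corollary}
For all $n,q\ge1$,
\[
\frac{\kappa_q^{\,n-q}}{n+1}\ \le\ \width_\bullet(n,q)\ \le\ \exp\Big(n\,\frac{1+\log(q+1)}{q+1}\Big).
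\]
\end{Corollary}

\begin{proof}
The sum of $\binom{n-qk}{k}$ over $0\le k\le n/(q+1)$ counts the tilings of an interval of length $n$ by tiles of lengths $1$ and $q+1$. By the recurrence for such tilings, it is at least $\kappa_q^{n-q}$. Apply Theorem \ref{second}(a) to the largest term; the term $k=0$ is trivial. For the upper bound, use the simplicial map above with $k=\lfloor n/(q+1)\rfloor+1$. Its fibers have total rank at most $\sum_{j\le n/(q+1)}\binom nj$, and the usual estimate for binomial sums applies.
\end{proof}

Since $\kappa_q^{q+1}>2$, the base $\kappa_q$ exceeds the base $2^{1/(q+1)}$ of Gromov's bound for $q\ge2$. For maps to the plane it rises from $1.259\ldots$ to $1.465\ldots$. As $q\to\infty$ we have $\log\kappa_q\sim(\log q)/q$, so the ratio of the lower and upper growth exponents tends to one. The earlier exponent $(\log2)/(q+1)$ was too small by a factor of order $\log q$.

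\subsection{Example: other manifolds}

Theorem \ref{general} applies to closed oriented manifolds that map to $\T^n$ with nonzero degree. It also applies to compact connected Lie groups of rank $n$ and to products of $n$ odd-dimensional spheres, since their cohomology is an exterior algebra on $n$ odd generators. For a product of odd spheres the bound $\binom{n-q}{k}$ is again attained. The height functions of the first $q$ factors define a map to $\R^q$, and the first $q$ generators vanish on each of its fibers.

\appendix

\section{Proof of Lemma \ref{deformation}}\label{A:deformation}

Choose a complement $E_1$ of $E_0$ in $E$, and extend covectors on $E_0$ by zero on $E_1$. Then $\Lambda^kE=\bigoplus_p\Lambda^pE_1\otimes\Lambda^{k-p}E_0$. Call $p$ the \emph{weight}. Let $M_{\le j}$ consist of the elements of $M$ with no component of weight greater than $j$. It suffices to show that the weight-$j$ components of the elements of $M_{\le j}$ include all of $\Lambda^jE_1\otimes M_0^{(j)}$, because then
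\[
\dim M_{\le j}-\dim M_{\le j-1}\ge\binom{n-N}{j}\dim M_0^{(j)} .
\]

Fix $z\in M_0$, covectors $g_1,\dots,g_j\in V_0$ and vectors $e_1,\dots,e_j\in E_1$. For $s\in\R^j$, define an injective linear map
\[
\phi_s:E_0\to E,\qquad \phi_s(e)=e+\sum_{l=1}^js_l\,g_l(e)\,e_l .
\]
The kernel of the induced map $\Lambda^kE_0\to\Lambda^kE/M$ has the dimension of $M\cap\Lambda^k\phi_s(E_0)$. By genericity, this map has maximal rank at $s=0$, and hence constant rank near $s=0$. Its kernels form a smooth vector bundle there. So there is a smooth family $z(s)\in\Lambda^kE_0$ with $z(0)=z$ and
\[
m(s)=(\Lambda^k\phi_s)\,z(s)\in M .
\]

The derivative $\partial^jm/\partial s_1\cdots\partial s_j$ at $s=0$ lies in $M$. The weight-$p$ component of $\Lambda^k\phi_s$ is a homogeneous polynomial of degree $p$ in $s$. Hence this derivative has no component of weight greater than $j$. Its weight-$j$ component is the coefficient of $s_1\cdots s_j$ in $(\Lambda^k\phi_s)z$, which is
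\[
\pm\, e_1\wedge\dots\wedge e_j\wedge D_{g_1}\cdots D_{g_j}z .
\]
These elements span $\Lambda^jE_1\otimes M_0^{(j)}$. \qed

\section{Proof of Lemma \ref{filling}}\label{A:filling}

Write $w_p=w_{\sigma,p}$ for $0\le p\le j$. For $0\le m\le q+1$, let $T_p^m$ denote the average of $y_\cB$ over all $m$-element subsets $\cB$ of the $q+1$ blocks $(\sigma,p,0),\dots,(\sigma,p,q)$. Deleting one block in all possible ways and summing sends $T_p^m$ to $mT_p^{m-1}$. We may therefore treat the products $T^{\mathbf m}=\prod_pT_p^{m_p}$, for $|\mathbf m|\le q+1$, as monomials in commuting variables $T_0,\dots,T_j$.

Consider the span of the chains
\[
y_\cB\,T^{\mathbf m}\otimes b,\qquad |\cB|+|\mathbf m|=\deg b\le j+1,
\]
where $b\in\Lambda F_\sigma$, and $\cB$ is admissible and consists of blocks of proper faces of $\sigma$. This is a subcomplex of $L(\sigma)$, and it contains the given cycle. On it $\partial=\partial'+\partial''$, where $\partial'$ lowers $|\cB|$ by one and
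\[
\partial''=\sum_{p=0}^j\frac{\partial}{\partial T_p}\otimes D_{w_p}
\]
leaves $\cB$ fixed.

The $w_p$ are independent on $F_\sigma$, so there are $\epsilon_0,\dots,\epsilon_j\in F_\sigma$ with $w_p(\epsilon_{p'})=\delta_{pp'}$. Complete them to a basis of $F_\sigma$ by vectors that all the $w_p$ annihilate. In degrees at most $j$, define
\[
h=\sum_{p=0}^jT_p\otimes(\epsilon_p\wedge\,\cdot\,),
\]
where $T_p$ raises $m_p$ by one. In $\partial''h+h\partial''$ the terms with $p\ne p'$ cancel, and
\[
\partial''h+h\partial''=\sum_{p=0}^j\Big(T_p\frac{\partial}{\partial T_p}+1-\epsilon_p\wedge D_{w_p}\Big).
\]
If $b$ is a basis monomial that contains $\nu$ of the vectors $\epsilon_p$, this operator multiplies $y_\cB T^{\mathbf m}\otimes b$ by $|\mathbf m|+j+1-\nu$. In degrees at most $j$ we have $\nu\le j$, so the operator is invertible there. It also commutes with $\partial''$. Hence every $\partial''$-cycle of degree $j$ is the $\partial''$-boundary of a chain with the same sets $\cB$.

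Now let $z\neq0$ be a $\partial$-cycle of degree $j$ in the subcomplex. Its terms with the largest value of $|\cB|$ form a $\partial''$-cycle. They therefore equal $\partial''s$ for a chain $s$ with the same value of $|\cB|$. The cycle $z-\partial s$ involves only smaller values of $|\cB|$. After finitely many such steps nothing is left, so $z$ is a boundary. \qed

\end{document}
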